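\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wrt}{\,\textnormal d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\magn}[1]{\lVert#1\rVert}
\newcommand{\pare}[1]{\left(#1\right)}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\keig}{\kappa_{\mathrm{eig}}}
\newcommand{\half}{{\lceil n/2\rceil}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
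\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Sharp Bounds on the Pseudospectrum of Random Compressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q^*AQ$ be the compression of a matrix $A\in\C^{n\times n}$ with $\magn A\le1$ to a Haar random subspace of dimension $\ell$. For every $2\le\ell<n$ we determine how the expected area of its $\eps$-pseudospectrum, maximized over $A$, depends on $\eps$. The order is $\eps^2\log(1/\eps)$ for $\ell\le n/2$, it is $\eps^2\log^2(1/\eps)$ for $\ell=(n+1)/2$, and it is $\eps^{2/k}$ with $k=\lfloor n/(n-\ell+1)\rfloor$ for all larger $\ell$. Our upper bounds have polynomial prefactors, and when $\ell/n$ stays below a constant less than $1/2$ the prefactor is $O(\ell^2)$, which is optimal. The previous bound for general $A$, due to Shah, was $\poly(n)\log^2(1/\eps)\,\eps^{6/5}$ for $\ell\le n/2-8$. We also show that for $\ell\le(n+1)/2$ the random compression of any matrix has eigenvector condition number $\poly(\ell)$ with high probability.
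\end{abstract}

\section{Introduction}
The $\eps$-pseudospectrum of a square matrix $B$ consists of the points that a perturbation of norm at most $\eps$ can turn into eigenvalues. Equivalently,
\[\Lambda_\eps(B)=\set{z\in\C:\smin(B-z)\le\eps}.\]
As $\eps\to0$, its area has order $\eps^2$ if $B$ is diagonalizable, and order $\eps^{2/k}$ if the largest Jordan block of $B$ has size $k$.

Fix $A\in\C^{n\times n}$, and let the columns of $Q\in\C^{n\times\ell}$ be an orthonormal basis of a Haar random subspace $V\subset\C^n$. Shah \cite[Corollary 1.1 and Theorem 6.4]{Sha} proved for $\ell\le n/2-8$ that
\begin{equation}\label{eq:shah}
\E\area\Lambda_\eps(Q^*AQ)\le\poly(n)\log^2(1/\eps)\cdot\eps^\beta.
\end{equation}
The exponent depends on which of the following hypotheses hold:
\begin{enumerate}[(a)]
\item the numerical range of $A$ has diameter at most $\poly(n)$;
\item the numerical range of $A$ has inner radius at least $1/\poly(n)$;
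\item every shift of $A$ satisfies $\sigma_{\ell+8}(A-z)\ge1/\poly(n)$.
\end{enumerate}
It is $\beta=6/5$ under (a), $\beta=4/3$ under (a) and (b), and $\beta=2$ under (a) and (c). Hypothesis (a) is a normalization, and after shifting and scaling we may replace it by $\magn A\le1$. Our main theorem gives the exponent $2$ without (b) or (c), saves a logarithm, and covers every $\ell$. Throughout, $C$ and $c$ are positive absolute constants whose values may change from line to line.

\begin{theorem}\label{thm:main}
Let $2\le\ell\le n-1$, $\magn A\le1$ and $0<\eps\le1/2$. Then
\[
\E\area\Lambda_\eps(Q^*AQ)\le C\cdot
\begin{cases}
K_{\ell,n}\,\eps^2\log(1/\eps)&\text{if }\ell\le n/2,\\
\ell^4\,\eps^2\log^2(1/\eps)&\text{if }\ell=(n+1)/2,\\
(n^2\eps)^{2/k}&\text{if }\ell\ge n/2+1,
\end{cases}
\]
where
\[K_{\ell,n}=\ell^2\pare{\frac n{n-2\ell+1}}^2\qquad\text{and}\qquad k=\left\lfloor\frac n{n-\ell+1}\right\rfloor.\]
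\end{theorem}

For $\ell\le n/2$ we have $\ell^2\le K_{\ell,n}\le4\ell^4$, so the first bound does not grow with $n$. In all three cases the dependence on $\eps$ is optimal, including the powers of the logarithm.

\begin{theorem}\label{thm:lower}
For every $2\le\ell\le n-1$ there is a matrix $A$ with $\magn A=1$ such that, for all sufficiently small $\eps$,
\[
\E\area\Lambda_\eps(Q^*AQ)\ge c\cdot
\begin{cases}
\ell^2\,\eps^2\log(1/\eps)&\text{if }\ell\le n/2,\\
\ell^2\,\eps^2\log^2(1/\eps)&\text{if }\ell=(n+1)/2,\\
\eps^{2/k}&\text{if }\ell\ge n/2+1.
\end{cases}
\]
\end{theorem}

If $\ell\le(1/2-\gamma)n$ for a fixed $\gamma>0$, the two theorems agree up to a constant, and the worst case for small $\eps$ is $\Theta(\ell^2\eps^2\log(1/\eps))$. We do not determine the optimal dimensional prefactor outside this range. In particular, we do not know whether $K_{\ell,n}$ can be replaced by $\ell^2$ all the way up to $\ell=n/2$.

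The method also gives a statement in which not even $\magn A$ appears. Let $\keig(B)$ be the infimum of $\magn S\magn{S^{-1}}$ over all $S$ for which $S^{-1}BS$ is diagonal, with $\keig(B)=\infty$ if there is no such $S$.

\begin{theorem}\label{thm:kappa}
Let $2\le\ell\le(n+1)/2$. For every $A\in\C^{n\times n}$ and $t\ge2$,
\[\Pr\pare{\keig(Q^*AQ)>t}\le C\,\frac{\ell^8\log^2t}{t^2}.\]
\end{theorem}

We have not optimized the power of $\ell$ here. The range of $\ell$ is best possible: for $\ell\ge n/2+1$, the matrix in Theorem \ref{thm:lower} has no diagonalizable compression of dimension $\ell$.

\subsection{Motivation}
Rayleigh--Ritz methods replace a large eigenvalue problem by the eigenvalue problem of a compression, and their behavior in finite precision depends on the conditioning of the smaller problem. The Haar distribution was proposed in \cite{Sha} as a first model for this question. Hypotheses (b) and (c) exclude some natural inputs. Nearly Hermitian matrices violate (b), and matrices close to low rank violate (c). The results above show that neither feature is an obstruction. What matters is whether the subspace has more than about half of the ambient dimension.

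\subsection{Related work}

\paragraph{Random compressions.}
To our knowledge, \eqref{eq:shah} is the best earlier bound for general $A$. Its proof resamples one column of $Q$, which produces a random quadratic form, and then establishes small-ball estimates for that form. We take from \cite{Sha} the idea of moving one vector of the subspace at a time, and the use of Weyl's inequality to compare shifts (Lemma \ref{lem:weyl}). We do not use its small-ball estimates. When $A$ is itself Haar unitary, the compression is a truncated unitary matrix, whose eigenvector overlaps were studied in \cite{Dub}.

\paragraph{Additive perturbations.}
Bounds on the pseudospectrum and on eigenvalue condition numbers are known for a fixed matrix plus noise with independent entries; see for instance \cite{BKMS,BGKS,EJ,SSZ}. In the complex Gaussian case one proves $\Pr(\smin(B-z)\le\eps)=O(\eps^2)$ for each $z$ and integrates. For compressions this pointwise bound is false, as Hermitian $A$ and real $z$ show. Our passage from areas to condition numbers follows \cite{BKMS}, and the device of testing an inverse on a Gaussian vector comes from \cite{SST}.

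\paragraph{Integral geometry.}
Counting intersections with random lines is a classical way to bound the probability that a problem is ill-conditioned \cite{Dem,BC}. We use a weighted form of this idea on the Grassmannian. The identity for the regularized log-determinant in Lemma \ref{lem:aligned} is standard in the theory of Brown measures; see \cite{HS}.

\subsection{Technical overview}
A point $z$ of the pseudospectrum comes with approximate right and left null vectors $x,y\in V$ for the compression of $M=A-z$. The proof is organized around the angle between them.

Section \ref{sec:split} disposes of the points $z$ at which $x$ and $y$ can be close to parallel. For every subspace, these points occupy area $O(\ell^2\eps^2)$. This step absorbs the nearly Hermitian behavior that spoils pointwise estimates.

Section \ref{sec:lines} treats the remaining points. We move $V$ along a random projective line $L$ in the Grassmannian. A matrix element of the resolvent takes each value at most twice on $L$, apart from critical points. Because $x$ and $y$ are not parallel, its Jacobian is on average bounded below in terms of the residuals $\magn{Mx}$ and $\magn{M^*y}$. The result is a bound of the form
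\[\Pr(\Ev_z)\le Cn\ell\eps^2\,\E\mu(L)^{-2},\]
where $\Ev_z$ is the event that $z$ is one of the remaining points and $\mu(L)$ is the smallest residual along $L$ (see Proposition \ref{prop:line}).

Section \ref{sec:res} bounds the residuals from below, and Section \ref{sec:area} integrates over $z$ to prove Theorem \ref{thm:main}. Section \ref{sec:lower} gives the examples for Theorem \ref{thm:lower}, and Section \ref{sec:kappa} proves Theorem \ref{thm:kappa}. Two routine estimates for Haar matrices are proved in the appendix. We always assume $2\le\ell\le n-1$.

\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Notation}&\textbf{Meaning}\\
\hline
$\sigma_1(M)\ge\sigma_2(M)\ge\cdots$&Singular values; $\smin(M)$ is the last one.\\
$P$, $P^\perp$&Orthogonal projections onto $V$ and $V^\perp$.\\
$\magn X_F$, $X^\dagger$&Frobenius norm and pseudoinverse.\\
$\magn\xi_{L^q}$&$(\E\abs\xi^q)^{1/q}$ for a random variable $\xi$.\\
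Gaussian matrix or vector&Independent standard complex Gaussian entries.\\
$j\times p$ corner&A $j\times p$ block of a Haar unitary matrix, by default $n\times n$.\\
$\wrt z$&Lebesgue measure on $\C$.\\
$\delta$&The tolerance $40\sqrt\ell\,\eps$.\\
\hline
\end{tabular}
\end{center}

\section{Reduction to split pairs}\label{sec:split}
This section shows that at most points of the pseudospectrum, approximate right and left null vectors are far from parallel. No randomness is involved.

\begin{definition}
A pair of unit vectors $x,y\in V$ is \emph{split} if $\abs{y^*x}\le1/2$. It is a \emph{null pair} for $M$ in $V$ if $\magn{PMx}\le\delta$ and $\magn{PM^*y}\le\delta$.
\end{definition}

\begin{lemma}\label{lem:aligned}
For any $A$ and $V$, the set of $z$ for which $A-z$ has a null pair in $V$ that is not split has area at most $16\pi\ell\delta^2$.
\end{lemma}
\begin{proof}
Identify $V$ with $\C^\ell$ through $Q$. Set $B_z=Q^*AQ-z$, $H=B_z^*B_z+\delta^2$, $H'=B_zB_z^*+\delta^2$ and $u(z)=\log\det H$. Then $\partial_zu=-\tr(H^{-1}B_z^*)$, and
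\[\partial_{\bar z}\partial_zu=\tr\pare{H^{-1}(I-B_zH^{-1}B_z^*)}=\delta^2\tr\pare{H^{-1}H'^{-1}}\ge0.\]
Since $\partial_zu=\ell/z+O(\abs z^{-2})$ at infinity, Stokes' theorem gives
\[\int_\C\delta^2\tr\pare{H^{-1}H'^{-1}}\wrt z=\pi\ell.\]
If $x,y$ is a null pair for $A-z$, then $x^*Hx\le2\delta^2$, so $H^{-1}\succeq xx^*/(2\delta^2)$ by Cauchy--Schwarz. Likewise $H'^{-1}\succeq yy^*/(2\delta^2)$. The integrand at $z$ is therefore at least $\abs{y^*x}^2/(4\delta^2)$, which exceeds $1/(16\delta^2)$ if the pair is not split.
\end{proof}

Define the event
\[\Ev_z=\set{0<\smin(Q^*(A-z)Q)\le\eps,\text{ and every null pair for $A-z$ in $V$ is split}}.\]
The spectrum has area zero, so for every $V$ and every Borel set $\Omega\subset\C$, Lemma \ref{lem:aligned} gives
\begin{equation}\label{eq:reduction}
\area(\Lambda_\eps(Q^*AQ)\cap\Omega)\le C\ell^2\eps^2+\int_\Omega\mathbf1_{\Ev_z}\wrt z.
\end{equation}

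\section{Lines in the Grassmannian}\label{sec:lines}
We now fix $z$, write $M=A-z$, and bound $\Pr(\Ev_z)$. Given $V$, sample independent uniform unit vectors $v\in V$ and $w\in V^\perp$, and set
\[V_-=V\cap v^\perp,\qquad V_+=V+\C w,\qquad L=\set{V':V_-\subset V'\subset V_+,\ \dim V'=\ell}.\]
The flag $V_-\subset V\subset V_+$ is Haar distributed. The \emph{line} $L$ is a copy of the Riemann sphere, with coordinate $\zeta\mapsto V_-+\C(v+\zeta w)$ and invariant area measure $(1+\abs\zeta^2)^{-2}\wrt\zeta$ of total mass $\pi$. Conditioned on $L$, the subspace $V$ is uniform on $L$.

On the open set of subspaces where the compression of $M$ is invertible, let
\[R=G(G^*MG)^{-1}G^*,\]
where the columns of $G$ are any basis of the subspace. This does not depend on the basis. For $a,b\in\C^n$ consider the function $\phi=a^*Rb$. Let $J$ be the absolute Jacobian determinant at $V$ of the restriction of $\phi$ to $L$. Expressions involving $J$ are read as zero where $\phi$ is undefined. We first bound $J$ from above on average.

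\begin{lemma}[Counting on a line]\label{lem:count}
For fixed $a,b$ and $\eta>0$,
\[\E\left[J\,\abs\phi^{-4}\,\mathbf1_{\abs\phi\ge1/\eta}\;\middle|\;L\right]\le2\eta^2.\]
\end{lemma}
\begin{proof}
Let $G_-$ be a basis of $V_-$. Each point of $L$ has a basis $G=\bmat{G_-&u}$, where $u$ is a unit vector in the plane $V_+\cap V_-^\perp$. For $\omega\in\C$, Schur's determinant formula gives
\[
(\omega-\phi)\det(G^*MG)=\det\bmat{G_-^*MG_-&G_-^*Mu&G_-^*b\\u^*MG_-&u^*Mu&u^*b\\a^*G_-&a^*u&\omega}.
\]
On the right, $u$ enters linearly in one column and $u^*$ enters linearly in one row. So the right side is a linear function of $uu^*$. The map $u\mapsto uu^*$ identifies $L$ with a round sphere in the three-dimensional space of $2\times2$ Hermitian matrices of trace one. The zero set of the right side is thus the intersection of this sphere with an affine subspace. It has at most two points, or is a circle, or is the whole sphere.

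A point where the Jacobian is nonzero is isolated in its level set, so at most two such points satisfy $\phi=\omega$. By the area formula, the conditional expectation is at most $\frac2\pi\int_{\abs\omega\ge1/\eta}\abs\omega^{-4}\wrt\omega=2\eta^2$.
\end{proof}

For the lower bound on $J$, set
\[x=Rb,\qquad y=R^*a,\qquad r=b-Mx,\qquad r'=a-M^*y.\]
Then $x,y\in V$. Since $PMR=P=RMP$, we have $r,r'\in V^\perp$.

\begin{lemma}[Size of the Jacobian]\label{lem:jac}
Fix $V,a,b$. If $x$ and $y$ are nonzero and their normalizations $\hat x,\hat y$ are split, then
\[\E_{v,w}J\ge\frac3{8n\ell}\pare{\magn{r'}^2\magn x^2+\magn r^2\magn y^2}.\]
\end{lemma}
\begin{proof}
Use the basis $G=(I+\zeta wv^*)Q$ along $L$. At $\zeta=0$,
\[\partial_\zeta R=(I-RM)wv^*R\qquad\text{and}\qquad\partial_{\bar\zeta}R=Rvw^*(I-MR).\]
Hence $\partial_\zeta\phi=(r'^*w)(v^*x)$ and $\partial_{\bar\zeta}\phi=(y^*v)(w^*r)$. It follows that
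\[J=\bigl|\abs{\partial_\zeta\phi}^2-\abs{\partial_{\bar\zeta}\phi}^2\bigr|=\abs{v^*Hv},\qquad H=\alpha\,\hat x\hat x^*-\beta\,\hat y\hat y^*,\]
where $\alpha=\abs{w^*r'}^2\magn x^2$ and $\beta=\abs{w^*r}^2\magn y^2$. The eigenvalues of $H$ on $V$ are $h_1\ge0$, $-h_2\le0$ and zeros, and
\[h_1+h_2\ge\hat x^*H\hat x-\hat y^*H\hat y=(\alpha+\beta)(1-\abs{\hat y^*\hat x}^2)\ge\tfrac34(\alpha+\beta).\]
A Gaussian vector in $V$ is $v$ times an independent length of mean square $\ell$. So if $\xi_1,\xi_2$ are independent standard exponential variables and $H\ne0$,
\[\ell\,\E_v\abs{v^*Hv}=\E\abs{h_1\xi_1-h_2\xi_2}=\frac{h_1^2+h_2^2}{h_1+h_2}\ge\frac38(\alpha+\beta).\]
Finally, average over $w$ using $\E\abs{w^*r}^2=\magn r^2/(n-\ell)$ and the same identity for $r'$.
\end{proof}

To compare the two lemmas we need notation for the residuals.

\begin{definition}
Let $\nu(V)$ be the infimum of $\max(\magn{Mx},\magn{M^*y})$ over all split pairs $x,y$ in $V$. Let $\mu(V)\ge\nu(V)$ be the same infimum over split null pairs, with $\inf\emptyset=\infty$. For a line $L$, put $\nu(L)=\inf_{V'\in L}\nu(V')$ and $\mu(L)=\inf_{V'\in L}\mu(V')$.
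\end{definition}

\begin{proposition}\label{prop:line}
For every $\tau\ge2\delta$,
\begin{equation}\label{eq:trunc}
\Pr\pare{\Ev_z\text{ and }\mu(V)>\tau}\le Cn\ell\eps^2\,\E\max(\mu(L),\tau)^{-2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:line}
\Pr(\Ev_z)\le C\,\E\min\pare{1,\frac{n\ell\eps^2}{\mu(L)^2}}.
\end{equation}
\end{proposition}
\begin{proof}
Take $a,b$ to be independent Gaussian vectors, independent of $(V,v,w)$. Fix $V$ such that $\Ev_z$ holds and $\mu(V)>\tau$. Then $\magn R\ge1/\eps$. Consider the conditions
\begin{equation}\label{eq:good1}
\magn x,\magn y\ge\frac1{10\eps},\qquad\frac{\magn x}{10}\le\abs\phi\le2\min(\magn x,\magn y),\qquad\magn{Pa},\magn{Pb}\le4\sqrt\ell.
\end{equation}
The first fails with probability at most $2/100$, as one sees by projecting $a$ and $b$ on the top singular vectors of $R$. Since $\phi=a^*x=y^*b$, both $\abs\phi^2/\magn x^2$ and $\abs\phi^2/\magn y^2$ are standard exponential variables, so the second fails with probability at most $1/100+2e^{-4}$. The third fails with probability at most $2/16$ by Markov's inequality. Thus \eqref{eq:good1} holds with probability at least $1/2$.

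These conditions involve only $Pa$ and $Pb$. We have $r=P^\perp b-P^\perp Mx$ and $r'=P^\perp a-P^\perp M^*y$, where $P^\perp a$ and $P^\perp b$ are symmetric and independent of each other and of $(Pa,Pb)$. So with probability at least $1/8$, we have both \eqref{eq:good1} and
\begin{equation}\label{eq:good2}
\magn r\ge\magn{P^\perp Mx},\qquad\magn{r'}\ge\magn{P^\perp M^*y}.
\end{equation}

Suppose this happens. Then $\abs\phi\ge1/(100\eps)$. Also $\magn{PM\hat x}=\magn{Pb}/\magn x\le\delta$, and likewise $\magn{PM^*\hat y}\le\delta$. So $\hat x,\hat y$ is a null pair, and it is split because $\Ev_z$ holds. Therefore
\[\magn{P^\perp M\hat x}^2+\magn{P^\perp M^*\hat y}^2\ge\mu(V)^2-\delta^2\ge\tfrac34\mu(V)^2.\]
Lemma \ref{lem:jac}, together with \eqref{eq:good1} and \eqref{eq:good2}, now gives
\[\E_{v,w}J\ge\frac c{n\ell}\magn x^2\magn y^2\mu(V)^2\ge\frac c{n\ell}\abs\phi^4\mu(V)^2.\]
For every $v,w$ we have $\max(\mu(L),\tau)\le\mu(V)$. Averaging over $a,b$ and then over $V$, we obtain
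\[\Pr\pare{\Ev_z\text{ and }\mu(V)>\tau}\le Cn\ell\,\E\left[\frac{J\,\abs\phi^{-4}\,\mathbf1_{\abs\phi\ge1/(100\eps)}}{\max(\mu(L),\tau)^2}\right].\]
The denominator depends only on $L$. Conditioning on $L,a,b$ and applying Lemma \ref{lem:count} proves \eqref{eq:trunc}. For \eqref{eq:line}, take $\tau=80\sqrt{n\ell}\,\eps$ and add the bound $\Pr(\mu(V)\le\tau)\le\E\min(1,\tau^2/\mu(L)^2)$.
\end{proof}

\section{Residuals}\label{sec:res}
To use Proposition \ref{prop:line} we need lower bounds on $\mu(L)$. Subsection \ref{sec:general} gives bounds that hold for all $\ell$. Subsection \ref{sec:small} gains a further factor of order $n/\ell$ when $\ell$ is small compared with $n$.

Write $p=\ell+1$, and let $Q_+\in\C^{n\times p}$ be a uniformly chosen orthonormal basis of $V_+$. If the columns of $T_j$ are the top $j$ right singular vectors of $M$, then $\magn{Mx}\ge\sigma_j(M)\magn{T_j^*x}$ for all $x$. Hence, for $p\le j\le n$,
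\begin{equation}\label{eq:basic}
\mu(L)\ge\nu(L)\ge\smin(MQ_+)\ge\sigma_j(M)\,\smin(T_j^*Q_+).
\end{equation}
The matrix $T_j^*Q_+$ is a $j\times p$ corner, so it is controlled by Lemma \ref{lem:corner}.

\subsection{Subspaces of any dimension}\label{sec:general}
Inequality \eqref{eq:basic} bounds $\E\mu(L)^{-2}$ only for $j\ge\ell+2$. To reach the threshold $\ell=(n+1)/2$ we also need $j=\ell+1$ and $j=\ell$. For these we use that a small residual imposes conditions on two non-parallel vectors.

\begin{lemma}\label{lem:two}
For every $t>0$,
\begin{align}
\Pr\pare{\nu(L)<t\,\sigma_\ell(M)}&\le C(nt)^2,\label{eq:two1}\\
\Pr\pare{\nu(L)<t\,\sigma_{\ell+1}(M)}&\le C(nt)^{8/3},\label{eq:two2}\\
\Pr\pare{\nu(V)<t\,\sigma_\ell(M)}&\le C(nt)^3.\label{eq:two3}
\end{align}
\end{lemma}
\begin{proof}
Let $X=T_\ell^*Q_+$, and define $Y$ in the same way from $M^*$. These $\ell\times p$ matrices have rank $\ell$ almost surely. Let $x_0,y_0$ be unit vectors spanning their kernels, and put
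\[S=\bmat{X^\dagger&Y^\dagger},\qquad\Gamma=\magn S_F^2,\qquad\theta=t\sqrt\Gamma.\]
Lemma \ref{lem:corner}(b), applied to $X^*$ and $Y^*$, gives $\magn\Gamma_{L^{3/2}}\le Cn^2$. We claim that
\begin{equation}\label{eq:cond}
\Pr\pare{\nu(L)<t\sigma_\ell(M)\mid Q_+}\le C\theta^2,\qquad\Pr\pare{\nu(V)<t\sigma_\ell(M)\mid Q_+}\le C\theta^3.
\end{equation}
Taking expectations gives \eqref{eq:two1} and \eqref{eq:two3}. The event in \eqref{eq:two2} implies both the event in \eqref{eq:two1} and, by \eqref{eq:basic}, the event $\smin(T_p^*Q_+)<t$. The latter depends only on $Q_+$ and has probability at most $C(nt)^2$ by Lemma \ref{lem:corner}(a). So by H\"older's inequality, the probability in \eqref{eq:two2} is at most $Ct^2\magn\Gamma_{L^{3/2}}(nt)^{2/3}\le C(nt)^{8/3}$.

It remains to prove \eqref{eq:cond}. Fix $Q_+$, identify $V_+$ with $\C^p$, and assume $\theta\le1/10$, since otherwise the claim is trivial. Either event provides a split pair $x,y$ with $\magn{Xx},\magn{Yy}\le t$. Write
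\[x=\alpha x_0+x_1,\qquad y=\beta y_0+y_1,\qquad x_1=X^\dagger Xx,\qquad y_1=Y^\dagger Yy.\]
The matrix $\bmat{x&y}$ has least singular value at least $1/\sqrt2$, and $\bmat{x_1&y_1}$ has norm at most $\theta$. Hence
\begin{equation}\label{eq:wellcond}
\smin\pare{\bmat{\alpha x_0&\beta y_0}}\ge1/2.
\end{equation}
In particular, both events are empty unless $E=\spn\set{x_0,y_0}$ has dimension two, so assume that it does. For a Gaussian matrix $Z$ with $p$ columns, let $Z_0$ be its restriction to $E$, and let $Z_1$ be $Z$ times the projection onto $E^\perp$. Then $Z_0$ and $Z_1$ are independent, and
\begin{equation}\label{eq:error}
\magn{Z\bmat{x_1&y_1}}\le t\magn{ZS}_F\le\theta\magn{Z_0}_F+t\magn{Z_1S}_F.
\end{equation}

For the first claim, realize $V_-$ as the kernel of a $2\times p$ Gaussian matrix $Z$. The vectors $x,y$ lie in a common $V'\in L$, and $V'/V_-$ has dimension one. So $Z\bmat{x&y}$ is singular. By \eqref{eq:wellcond} and \eqref{eq:error},
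\[\smin(Z_0)\le4\theta\magn{Z_0}_F\qquad\text{or}\qquad\smin(Z_0)\le4t\magn{Z_1S}_F.\]
By \eqref{eq:wishart} in the appendix, $\Pr(\smin(Z_0)\le u)\le2u^2$. The second alternative therefore has probability at most $32t^2\E\magn{Z_1S}_F^2\le64\theta^2$. The first depends only on $Z_0/\magn{Z_0}_F$, so it is independent of $\magn{Z_0}_F$. Its probability is thus at most $32\theta^2/\Pr(\magn{Z_0}_F\le1)=C\theta^2$.

For the second claim, realize $V$ as the kernel of a $1\times p$ Gaussian matrix $Z$. Now $Z\bmat{x&y}=0$, and \eqref{eq:wellcond} and \eqref{eq:error} give $\magn{Z_0}\le3t\magn{Z_1S}_F$. Since $\Pr(\magn{Z_0}\le u)\le u^4$ and $\E\magn{Z_1S}_F^4\le2\Gamma^2$, this has probability at most $C\theta^4\le C\theta^3$.
\end{proof}

Inserting these estimates in \eqref{eq:line} gives tail bounds that depend only on the singular values of $A-z$.

\begin{proposition}\label{prop:tail}
For every $A$ and $z$, and every $j$ with $\ell<j\le n$,
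\begin{equation}\label{eq:tailj}
\Pr(\Ev_z)\le\frac{Cn^3\ell}{(j-\ell)^2}\cdot\frac{\eps^2}{\sigma_j(A-z)^2}.
\end{equation}
Moreover, with $\xi=n^2\eps/\sigma_\ell(A-z)$,
\begin{equation}\label{eq:taill}
\Pr(\Ev_z)\le C\xi^2\log(e+1/\xi).
\end{equation}
\end{proposition}
\begin{proof}
We have $\E\nu(L)^{-2}\le Cn^2(j-\ell)^{-2}\sigma_j(M)^{-2}$. For $j\ge\ell+2$ this follows from \eqref{eq:basic} and Lemma \ref{lem:corner}(a), and for $j=\ell+1$ it follows by integrating \eqref{eq:two2}. With \eqref{eq:line}, this proves \eqref{eq:tailj}. By \eqref{eq:line} and \eqref{eq:two1},
\[\Pr(\Ev_z)\le C\int_0^1\Pr\pare{\nu(L)<\frac{n\eps}{\sqrt u}}\wrt u\le C\int_0^1\min\pare{1,\frac{\xi^2}u}\wrt u,\]
which gives \eqref{eq:taill}.
\end{proof}

\subsection{Small subspaces}\label{sec:small}
So far we have not used that the pairs defining $\mu$ are null pairs. When $\ell$ is small, a suitable shift of $A$ maps $V_+$ almost orthogonally to itself, and this forces a null vector to have a large residual.

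\begin{lemma}\label{lem:small}
Suppose $n\ge9p$. There is a point $z_*$, depending only on $A$ and $\ell$, such that whenever $\abs{z-z_*}\ge2\delta$,
\[\E\mu(L)^{-2}\le\frac{C\ell}n\pare{\frac1{\abs{z-z_*}^2}+\frac1{\sigma_\half(A-z)^2}}.\]
\end{lemma}
\begin{proof}
Set $j=8p<n$. Let $z_*$ minimize $\omega\mapsto\sum_{i>j}\sigma_i(A-\omega)^2$, which is continuous and tends to infinity with $\abs\omega$. Put $A_0=A-z_*$. Let $\Pi$ be the projection onto the top $j$ left singular vectors of $A_0$, and put $N=(I-\Pi)A_0$. By Eckart--Young, $z_*I+\Pi A_0$ is a best Frobenius approximation to $A$ by a scalar plus a matrix of rank at most $j$. Varying the scalar shows that $\tr N=0$.

Every unit vector $x\in V_+$ satisfies
\begin{equation}\label{eq:angle}
\abs{x^*A_0x}\le\abs{x^*\Pi A_0x}+\abs{x^*Nx}\le\Theta\magn{A_0x},\qquad\Theta=\magn{\Pi Q_+}+\frac{\magn{Q_+^*NQ_+}}{\smin(A_0Q_+)},
\end{equation}
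where the second term of $\Theta$ is omitted if $N=0$. We claim that $\magn\Theta_{L^4}\le C\sqrt{p/n}$. For the first term, apply Lemma \ref{lem:compress} to $\Pi$. For the second, let $\sigma=\sigma_j(A_0)>0$ and $\rho^2=j\sigma^2+\magn N_F^2$. Since $\tr N=0$ and $\magn N\le\sigma$, Lemma \ref{lem:compress} bounds the $L^8$ norm of the numerator by $C\sqrt p\,\rho/n$.

To treat the denominator, let $D\preceq A_0^*A_0$ be obtained by capping the eigenvalues of $A_0^*A_0$ at $\sigma^2$. The matrix $jD/\rho^2$ has trace $j$ and eigenvalues in $[0,1]$, so it is a convex combination of projections of rank $j$. The function $H\mapsto\lambda_{\min}(H)^{-4}$ is convex on positive definite matrices. So if $X$ is a $j\times p$ corner, Lemma \ref{lem:corner}(a) gives
\[\magn{\smin(A_0Q_+)^{-1}}_{L^8}\le\frac{\sqrt j}\rho\,\magn{\smin(X)^{-1}}_{L^8}\le\frac{C\sqrt n}\rho.\]
The claim follows by Cauchy--Schwarz.

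Now let $d=\abs{z-z_*}\ge2\delta$, and let $x,y$ be a null pair for $M=A-z$ in some $V'\in L$. Then $\abs{x^*Mx}\le\delta$, so \eqref{eq:angle} gives
\[d/2\le\abs{x^*A_0x}\le\Theta\,(\magn{Mx}+d).\]
Dividing by $d\magn{Mx}/2$ shows that $\mu(L)^{-1}\le2\Theta\,(d^{-1}+\smin(MQ_+)^{-1})$. By \eqref{eq:basic} and Lemma \ref{lem:corner}(a), the $L^4$ norm of $\smin(MQ_+)^{-1}$ is at most $C/\sigma_\half(M)$. Another application of Cauchy--Schwarz finishes the proof.
\end{proof}

\section{Pseudospectral area}\label{sec:area}
It remains to integrate the bounds on $\Pr(\Ev_z)$ over $z$. For this we need to know how large the set can be on which a given singular value of $A-z$ is small. Let $z_j$ be a minimizer of $z\mapsto\sigma_j(A-z)$, and let $s_j$ be the minimum value. The first inequality below is \cite[Lemma 6.2]{Sha}, and the second has the same proof.

\begin{lemma}\label{lem:weyl}
For $j\le(n+1)/2$ and all $z$,
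\[\sigma_j(A-z)\ge\max\pare{s_j,\tfrac12\abs{z-z_j}}\qquad\text{and}\qquad\sigma_{n+1-j}(A-z)\ge\abs{z-z_j}-s_j.\]
\end{lemma}
\begin{proof}
Weyl's inequality for $(A-z_j)-(A-z)$ gives $\abs{z-z_j}\le s_j+\sigma_{n+1-j}(A-z)$. Both terms on the right are at most $\sigma_j(A-z)$.
\end{proof}

For singular values past the middle, the disk in Lemma \ref{lem:weyl} is replaced by a lemniscate.

\begin{fact}[P\'olya \cite{Pol}]\label{fact:polya}
If $f$ is a monic polynomial of degree $k\ge1$, then $\area\set{z:\abs{f(z)}\le u}\le\pi u^{2/k}$.
\end{fact}

\begin{lemma}\label{lem:lemniscate}
Let $\magn A\le1$ and $k=\lfloor n/(n-\ell+1)\rfloor$. For $t>0$, the set $F_t=\set{\abs z\le2:\sigma_\ell(A-z)\le t}$ has area at most $64\pi t^{2/k}$.
\end{lemma}
\begin{proof}
We may assume that the compact set $F_t$ is infinite. Choose $\omega_0,\ldots,\omega_k\in F_t$ to maximize $\prod_{i<j}\abs{\omega_i-\omega_j}$, and set $f_j(z)=\prod_{i\ne j}(z-\omega_i)$. By maximality, $\abs{f_j}\le\abs{f_j(\omega_j)}$ on $F_t$ for every $j$.

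For each $i$ there is a subspace of dimension $n-\ell+1$ on which $\magn{(A-\omega_i)x}\le t\magn x$. Since $(k+1)(n-\ell+1)>n$, we can pick vectors $x_i$ from these subspaces, not all zero, with $\sum_ix_i=0$. Scale them so that the longest, $x_j$, has norm one. All the factors $A-\omega_i$ and $\omega_j-\omega_i$ have norm at most $4$. So $\magn{f_j(A)x_i}\le4^{k-1}t$ for $i\ne j$, and telescoping gives $\magn{f_j(A)x_j-f_j(\omega_j)x_j}\le k4^{k-1}t$. Applying $f_j(A)$ to $\sum_ix_i=0$ yields
\[\abs{f_j(\omega_j)}\le2k4^{k-1}t\le8^kt.\]
Thus $F_t\subset\set{\abs{f_j}\le8^kt}$, and Fact \ref{fact:polya} applies.
\end{proof}

Below half dimension, the results of Section \ref{sec:res} combine into a single pointwise bound.

\begin{lemma}\label{lem:pointwise}
Let $\ell<n/2$ and let $A$ be arbitrary. There is a point $z_*$, depending only on $A$ and $\ell$, such that for all $z$ and $\eps$,
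\[\Pr(\Ev_z)\le CK_{\ell,n}\,\eps^2\pare{\frac1{\abs{z-z_\half}^2}+\frac1{\abs{z-z_*}^2}}.\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:weyl}, $\sigma_\half(A-z)\ge\abs{z-z_\half}/2$. Suppose first that $n\ge9(\ell+1)$. For $\abs{z-z_*}\ge2\delta$, combine \eqref{eq:line} with Lemma \ref{lem:small}. For $\abs{z-z_*}<2\delta$, the claimed bound exceeds one if $C$ is large enough. If instead $n<9(\ell+1)$, take $z_*=z_\half$ and use \eqref{eq:tailj} with $j=\half$, noting that $n\le18\ell$ and $j-\ell\ge(n-2\ell+1)/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The pseudospectrum lies in $\Omega=\set{\abs z\le2}$, so \eqref{eq:reduction} gives
\[\E\area\Lambda_\eps(Q^*AQ)\le C\ell^2\eps^2+\int_\Omega\Pr(\Ev_z)\wrt z.\]
For any $\omega\in\C$ and $\eta>0$,
\begin{equation}\label{eq:integral}
\int_\Omega\min\pare{1,\frac{\eta^2}{\abs{z-\omega}^2}}\wrt z\le C\eta^2\log(e+1/\eta),
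\end{equation}
since the integral is largest when $\omega=0$.

\emph{The case $\ell<n/2$.} This follows from Lemma \ref{lem:pointwise} and \eqref{eq:integral}.

\emph{The case $\ell=(n+1)/2$.} On $\Omega$ we have $\sigma_\ell(A-z)\le3$, so for any $\ell$ the bound \eqref{eq:taill} implies
\begin{equation}\label{eq:onelog}
\Pr(\Ev_z)\le\frac{Cn^4\eps^2\log(1/\eps)}{\sigma_\ell(A-z)^2}.
\end{equation}
By Lemma \ref{lem:weyl}, $\sigma_\ell(A-z)\ge\abs{z-z_\ell}/2$. So \eqref{eq:integral} bounds the integral by $Cn^4\eps^2\log^2(1/\eps)$, and $n\le2\ell$.

\emph{The case $\ell=n/2$.} On the disk $\abs{z-z_\ell}\le2s_\ell$, use \eqref{eq:onelog} and $\sigma_\ell(A-z)\ge s_\ell$. The disk has area $4\pi s_\ell^2$, so it contributes at most $Cn^4\eps^2\log(1/\eps)$. Outside the disk, Lemma \ref{lem:weyl} gives $\sigma_{\ell+1}(A-z)\ge\abs{z-z_\ell}/2$. There, \eqref{eq:tailj} with $j=\ell+1$ and \eqref{eq:integral} give a contribution of the same order. In this case $K_{\ell,n}=n^4/4$.

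\emph{The case $\ell\ge n/2+1$.} Here $k\ge2$. We may assume $n^2\eps\le1$, as the bound is otherwise trivial. Then $\ell^2\eps^2\le(n^2\eps)^{2/k}$. By \eqref{eq:taill}, $\Pr(\Ev_z)\le C\min(1,\xi^{3/2})$. So Lemma \ref{lem:lemniscate} gives
\[\int_\Omega\Pr(\Ev_z)\wrt z\le C\int_0^1\area\pare{F_{n^2\eps u^{-2/3}}}\wrt u\le C(n^2\eps)^{2/k}\int_0^1u^{-4/(3k)}\wrt u\le C(n^2\eps)^{2/k}.\qedhere\]
\end{proof}

Under hypothesis (c), the factor $\log(1/\eps)$ can be removed altogether. Indeed, for $\ell<n/2$ and $\magn A\le1$, combining \eqref{eq:tailj} and Lemma \ref{lem:weyl} for $j=\ell+1$ with \eqref{eq:integral} gives
\[\E\area\Lambda_\eps(Q^*AQ)\le Cn^3\ell\,\eps^2\log(e+1/s_{\ell+1}).\]

\section{Lower bounds}\label{sec:lower}
This section proves Theorem \ref{thm:lower}. All the examples are direct sums of nilpotent Jordan blocks. For large $\ell$, the degeneracy at zero survives every compression. For $\ell\le(n+1)/2$, the compression has a semisimple eigenvalue at zero whose condition number is heavy-tailed. We use two exact distributions.

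\begin{fact}[\cite{Ede}; {\cite[Appendix C]{BGKS}}]\label{fact:exact}
If $G$ is a $d\times d$ Gaussian matrix, then $\Pr(\smin(G)^2>u)=e^{-du}$. If $X$ is a $d\times d$ corner and $2d\le n$, then $\Pr(\smin(X)^2>u)=(1-u)^{d(n-d)}$ for $0\le u\le1$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
First let $\ell\ge n/2+1$. Let $A$ be the direct sum of $n-\ell+1$ nilpotent Jordan blocks of size $k$, padded with zeros. In each block, the vector $x=(1,z,\ldots,z^{k-1})$ satisfies $\magn{(A-z)x}=\abs z^k\le\abs z^k\magn x$. So $\magn{(A-z)x}\le\abs z^k\magn x$ holds on a subspace of dimension $n-\ell+1$, which meets every $V$ nontrivially. Hence $\Lambda_\eps(Q^*AQ)$ always contains the disk of radius $\eps^{1/k}$ about zero. As $k\ge2$, this also shows that $Q^*AQ$ is never diagonalizable.

Now let $\ell\le(n+1)/2$ and $1\le d\le\ell-1$, so that $d\le n-\ell$. Take $A=\sum_{i\le d}e_{d+i}e_i^*$. We may assume that $Q$ is Haar distributed. Write $Q^*=\bmat{Y&N}$, where $Y$ has $d$ columns, and let $X$ consist of the first $d$ columns of $N$. Then $B=Q^*AQ=XY^*$.

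The matrix $NN^*=I-YY^*$ is almost surely invertible. Given $Y$, the matrix $(I-YY^*)^{-1/2}N$ has orthonormal rows, and its law is invariant under unitary multiplication on the right. So $X=(I-YY^*)^{1/2}Z$, where $Z$ is an $\ell\times d$ corner of a Haar unitary of size $n-d$, independent of $Y$. A unitary change of basis of $\C^\ell$ that depends only on $Y$ preserves this description. We may therefore write
\[Y=\bmat{Y_1\\0},\qquad Z=\bmat{Z_1\\Z_2},\qquad B=\bmat{B_1&0\\TB_1&0},\]
where the upper blocks have $d$ rows and
\[D=(I-Y_1Y_1^*)^{1/2},\qquad B_1=DZ_1Y_1^*,\qquad T=T_0D^{-1},\qquad T_0=Z_2Z_1^{-1}.\]
Since $I-Y^*Y$ is the leading $d\times d$ block of $P^\perp$, the singular values of $D$ are those of an $(n-\ell)\times d$ corner. The column space of $Z$ is Haar distributed. So $T_0$ is independent of $D$ and has the law of $G_2G_1^{-1}$, where $G_1$ and $G_2$ are independent Gaussian matrices of sizes $d\times d$ and $(\ell-d)\times d$.

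Let $q$ be a top right singular vector of $T$. Then
\[(B-z)\bmat{zB_1^{-1}q\\Tq}=\bmat{zq-z^2B_1^{-1}q\\0}.\]
Hence $\Lambda_\eps(B)$ contains the disk of radius $\min(\eps\magn T/2,\smin(B_1))$ about zero. Put $m=\eps^{-1/3}$. Applying Lemma \ref{lem:corner}(a) to each of the three factors of $B_1$ gives $\Pr(\smin(B_1)<\eps^{1/2})\le C_n/m$, where $C_n$ depends only on $n$. Therefore
\begin{equation}\label{eq:lower}
\E\area\Lambda_\eps(B)\ge\frac\pi4\eps^2\pare{\E\min(\magn T^2,m)-C_n}.
\end{equation}

For $\ell\le n/2$, take $d=\lfloor\ell/2\rfloor$. We have $\magn T\ge\magn{T_0}$, and $\magn{G_2G_1^{-1}}\ge\magn{G_2f}/\smin(G_1)$, where $f$ is the last right singular vector of $G_1$. Given $G_1$, the Paley--Zygmund inequality shows that $\magn{G_2f}^2\ge(\ell-d)/2$ with probability at least $1/8$. By Fact \ref{fact:exact}, $\Pr(\magn T^2>u)\ge c\ell^2/u$ for $u\ge\ell^2$. Hence $\E\min(\magn T^2,m)\ge c\ell^2\log(m/\ell^2)$, and \eqref{eq:lower} gives the claim for small $\eps$.

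For $\ell=(n+1)/2$, take $d=\ell-1=n-\ell$. Let $f$ be the last singular vector of $D$ and let $\eta=\smin(D)^{-2}$, so that $\magn T^2\ge\eta\abs{T_0f}^2$. The graph of $T_0$ is a Haar random hyperplane. So given $D$, the scalar $T_0f$ is distributed as a ratio of two independent Gaussians, and $\Pr(\abs{T_0f}^2>u\mid D)=1/(1+u)$. It follows that
\[\E\min(\magn T^2,m)\ge\E\,\eta\log(1+m/\eta)\ge\log\sqrt m\cdot\E\min(\eta,\sqrt m),\]
where we used that $\eta\log(1+m/\eta)$ increases with $\eta$. The corner describing $D$ is now square, so Fact \ref{fact:exact} gives $\Pr(\eta>u)\ge c\ell^2/u$ for $u\ge\ell^2$. The right side is thus at least $c\ell^2\log^2m$ for large $m$, and \eqref{eq:lower} finishes the proof.
\end{proof}

\section{Eigenvector condition number}\label{sec:kappa}
The logarithm in \eqref{eq:integral} counts the scales of $\abs{z-\omega}$ between $\eps$ and $\magn A$. To remove all dependence on $A$, we show that the eigenvalues are likely to occupy only polynomially many scales. We use the following two results. For a simple eigenvalue $\lambda$, let $\kappa(\lambda)$ denote the norm of its spectral projector.

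\begin{fact}[{\cite[Lemmas 3.1 and 3.2]{BKMS}}]\label{fact:bkms}
If $B\in\C^{\ell\times\ell}$ has distinct eigenvalues $\lambda_i$ and $\Omega$ is open, then
\[\keig(B)^2\le\ell\sum_i\kappa(\lambda_i)^2\qquad\text{and}\qquad\pi\sum_{\lambda_i\in\Omega}\kappa(\lambda_i)^2\le\liminf_{\eps\to0}\frac{\area(\Lambda_\eps(B)\cap\Omega)}{\eps^2}.\]
\end{fact}

\begin{fact}[{\cite[Theorem 8]{CW}}]\label{fact:cw}
A nonzero real polynomial $f$ of degree at most $d$ in independent real Gaussian variables satisfies $\Pr(\abs f\le u\E\abs f)\le Cdu^{1/d}$ for all $u>0$.
\end{fact}

\begin{lemma}[Scales of the eigenvalues]\label{lem:scales}
Let $\omega\in\C$ and $t\ge2\ell$. There is a deterministic union $\Omega(\omega)$ of at most $\ell^2$ annuli of the form $\set{\rho<\abs{z-\omega}<\rho\,t^{C\ell}}$, with $\rho>0$, such that with probability at least $1-t^{-2}$ every eigenvalue of $Q^*AQ$ other than $\omega$ lies in $\Omega(\omega)$. In particular,
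\begin{equation}\label{eq:scales}
\int_{\Omega(\omega)}\frac{\wrt z}{\abs{z-\omega}^2}\le C\ell^3\log t.
\end{equation}
\end{lemma}
\begin{proof}
Realize $V$ as the column space of an $n\times\ell$ Gaussian matrix $G$. The eigenvalues are the roots of
\[\det(G^*(A-z)G)=\sum_{j=0}^\ell f_j(G)(z-\omega)^j.\]
Each $\abs{f_j}^2$ is a real polynomial of degree at most $4\ell$. Put $\gamma_j=\magn{f_j}_{L^2}$ and $h=C\ell\log t$, and discard the indices with $\gamma_j=0$. By Fact \ref{fact:cw} and Markov's inequality, with probability at least $1-t^{-2}$ we have $e^{-h}\le\abs{f_j}/\gamma_j\le e^h$ for all remaining $j$. At a root $\lambda\ne\omega$, the two largest terms of the sum differ in modulus by a factor of at most $\ell$. If their indices are $i<j$, then
\[\left|\log\abs{\lambda-\omega}-\frac{\log(\gamma_i/\gamma_j)}{j-i}\right|\le2h+\log\ell<3h.\]
There are at most $\ell^2$ pairs $i<j$, and each gives one annulus.
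\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
We may assume $t\ge2\ell$, as the bound is otherwise trivial. The set $\set{B:\keig(B)\le t}$ is closed, by compactness of normalized diagonalizing matrices. So by Fatou's lemma it suffices to treat $A$ with distinct eigenvalues. Then $Q^*AQ$ almost surely has distinct eigenvalues, and any given point is almost surely not among them. Indeed, the discriminant of its characteristic polynomial and the value of that polynomial at the point are real analytic functions of $V$, and each is nonzero at a suitable invariant subspace of $A$.

We will construct an open set $\Omega$ that contains the spectrum with probability at least $1-2t^{-2}$, and an event $\Bad$ not depending on $\eps$, such that for all small $\eps$,
\begin{equation}\label{eq:goal}
\Pr(\Bad)\le\frac{C\ell^6\log t}{t^2}\qquad\text{and}\qquad\int_\Omega\Pr(\Ev_z\setminus\Bad)\wrt z\le C\ell^7\eps^2\log^2t.
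\end{equation}
Given this, \eqref{eq:reduction}, Fact \ref{fact:bkms} and Fatou's lemma show that
\[\E\Bigl[\mathbf1_{\Bad^c}\sum_{\lambda_i\in\Omega}\kappa(\lambda_i)^2\Bigr]\le C\ell^7\log^2t.\]
The theorem then follows from Markov's inequality and the first part of Fact \ref{fact:bkms}.

If $\ell<n/2$, take $\Omega=\Omega(z_\half)\cap\Omega(z_*)$ and $\Bad=\emptyset$. Then \eqref{eq:goal} follows from Lemma \ref{lem:pointwise}, \eqref{eq:scales} and $K_{\ell,n}\le4\ell^4$.

Otherwise $\ell=\half$. Take $\Omega=\Omega(z_\ell)$, and write $d(z)=\abs{z-z_\ell}$ and $\eta=t^{-2}$. Recall that $\sigma_\ell(A-z)\ge d(z)/2$. Let $\nu_z$ denote the residual $\nu$ for $M=A-z$; it is $1$-Lipschitz in $z$ and does not depend on $\eps$. Let $\Bad$ be the event that $\nu_z(V)\le\eta d(z)$ for some $z\in\Omega$. In that event, $\nu_{z'}(V)<6\eta\,\sigma_\ell(A-z')$ for every $z'$ in the disk of radius $\eta d(z)$ about $z$. This disk has mass at least $\eta^2$ under the measure $d(z')^{-2}\wrt z'$. It lies in the set obtained from $\Omega$ by halving the inner radii and doubling the outer radii, and that set still satisfies \eqref{eq:scales}. So Fubini's theorem and \eqref{eq:two3} give
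\[\eta^2\Pr(\Bad)\le C(n\eta)^3\ell^3\log t.\]
Since $n\le2\ell$, this is the first bound in \eqref{eq:goal}.

For small $\eps$ we have $\eta d(z)\ge2\delta$ on all of $\Omega$. For $z\in\Omega$, apply \eqref{eq:trunc} with $\tau=\eta d(z)$, and then \eqref{eq:two1}, to obtain
\[\Pr(\Ev_z\setminus\Bad)\le Cn\ell\eps^2\int_0^{\tau^{-2}}\min\pare{1,\frac{n^2}{d(z)^2u}}\wrt u\le\frac{C\ell^4\eps^2\log t}{d(z)^2}.\]
Integrating with \eqref{eq:scales} gives the second bound in \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{BKMS21}

\bibitem[BC13]{BC}
P.~B\"urgisser and F.~Cucker.
\emph{Condition: The Geometry of Numerical Algorithms}. Springer, 2013.

\bibitem[BGKS23]{BGKS}
J.~Banks, J.~Garza-Vargas, A.~Kulkarni, and N.~Srivastava.
Pseudospectral shattering, the sign function, and diagonalization in nearly matrix multiplication time.
\emph{Found. Comput. Math.} 23, 2023.

\bibitem[BKMS21]{BKMS}
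J.~Banks, A.~Kulkarni, S.~Mukherjee, and N.~Srivastava.
Gaussian regularization of the pseudospectrum and Davies' conjecture.
\emph{Comm. Pure Appl. Math.} 74, 2021. arXiv:1906.11819.

\bibitem[CD05]{CD}
Z.~Chen and J.~Dongarra.
Condition numbers of Gaussian random matrices.
\emph{SIAM J. Matrix Anal. Appl.} 27, 2005.

\bibitem[CW01]{CW}
A.~Carbery and J.~Wright.
Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$.
\emph{Math. Res. Lett.} 8, 2001.

\bibitem[Dem88]{Dem}
J.~Demmel.
The probability that a numerical analysis problem is difficult.
\emph{Math. Comp.} 50, 1988.

\bibitem[Dub19]{Dub}
G.~Dubach.
On eigenvector statistics in the spherical and truncated unitary ensembles.
arXiv:1908.06713, 2019.

\bibitem[Ede88]{Ede}
A.~Edelman.
Eigenvalues and condition numbers of random matrices.
\emph{SIAM J. Matrix Anal. Appl.} 9, 1988.

\bibitem[EJ24]{EJ}
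L.~Erd\H{o}s and H.~C.~Ji.
Wegner estimate and upper bound on the eigenvalue condition number of non-Hermitian random matrices.
\emph{Comm. Pure Appl. Math.}, 2024. arXiv:2301.04981.

\bibitem[HS07]{HS}
U.~Haagerup and H.~Schultz.
Brown measures of unbounded operators affiliated with a finite von Neumann algebra.
\emph{Math. Scand.} 100, 2007.

\bibitem[P\'ol28]{Pol}
G.~P\'olya.
Beitrag zur Verallgemeinerung des Verzerrungssatzes auf mehrfach zusammenh\"angende Gebiete.
\emph{Sitzungsber. Preuss. Akad. Wiss.}, 1928.

\bibitem[Sha25]{Sha}
R.~Shah.
The pseudospectrum of random compressions of matrices.
arXiv:2501.01418, 2025.

\bibitem[SST06]{SST}
A.~Sankar, D.~Spielman, and S.-H.~Teng.
Smoothed analysis of the condition numbers and growth factors of matrices.
\emph{SIAM J. Matrix Anal. Appl.} 28, 2006.

\bibitem[SSZ24]{SSZ}
R.~Shah, N.~Srivastava, and E.~Zeng.
Sparse pseudospectral shattering.
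arXiv:2411.19926, 2024.

\end{thebibliography}

\appendix

\section{Estimates for Haar matrices}
Both lemmas below are of a standard type. The Wishart calculation follows \cite{Ede,CD}.

\begin{lemma}\label{lem:corner}
Let $X$ be a $j\times p$ corner with $1\le p\le j\le n$, and set $h=j-p+1$.
\begin{enumerate}[(a)]
\item For all $t>0$, $\Pr(\smin(X)\le t)\le(C\sqrt{nj}\,t/h)^{2h}$. Consequently $\magn{\smin(X)^{-1}}_{L^q}\le C\sqrt{nj}/h$ for $1\le q\le3h/2$.
\item If $h=2$, then $\E\magn{X^\dagger}_F^3\le C(np)^{3/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $US$ be the polar decomposition of an $n\times p$ Gaussian matrix. Then $U$ is Haar distributed and independent of $S$, and $\magn S\le C\sqrt n$ with probability at least $1/2$. Taking the first $j$ rows gives a $j\times p$ Gaussian matrix $G=XS$. Since $\smin(G)\le\magn S\smin(X)$ and $X^\dagger=SG^\dagger$, independence gives
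\[\Pr(\smin(X)\le t)\le2\Pr(\smin(G)\le C\sqrt n\,t),\qquad\E\magn{X^\dagger}_F^3\le Cn^{3/2}\E\magn{G^\dagger}_F^3.\]

The eigenvalues of $G^*G$ have joint density
\[\frac1{W_{p,h}}\prod_i\lambda_i^{h-1}e^{-\lambda_i}\prod_{i<i'}(\lambda_i-\lambda_{i'})^2,\qquad W_{p,h}=\prod_{i=1}^pi!\,(h+i-2)!.\]
If $\lambda$ is the least eigenvalue, then $(\lambda_i-\lambda)^2\le\lambda_i^2$. So its density is at most
\[p\,\frac{W_{p-1,h+2}}{W_{p,h}}\,\lambda^{h-1}=\frac{j!}{(p-1)!\,(h-1)!\,h!}\,\lambda^{h-1}.\]
Integrating gives
\begin{equation}\label{eq:wishart}
\Pr(\smin(G)\le t)\le\frac{(jt^2)^h}{(h!)^2}.
\end{equation}
With $h!\ge(h/e)^h$, this proves the tail bound in (a). The moment bound follows because $\Pr(\xi>u)\le u^{-2h}$ implies $\E\xi^q\le2h/(2h-q)\le4$ for $\xi\ge0$.

For (b), we have $\magn{G^\dagger}_F^2=\sum_{i\le p}d_i^{-2}$, where $d_i$ is the distance from the $i$th column of $G$ to the span of the others. Each $d_i$ is distributed as the norm of a Gaussian vector in $\C^2$, so $\E d_i^{-3}\le C$. Now apply the triangle inequality in $L^{3/2}$.
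\end{proof}

\begin{lemma}\label{lem:compress}
Let $U$ be a Haar distributed $n\times p$ matrix with orthonormal columns. For every $N\in\C^{n\times n}$,
\[\pare{\E\magn{U^*NU}^8}^{1/8}\le\frac Cn\pare{\abs{\tr N}+\sqrt p\,\magn N_F+p\magn N}.\]
\end{lemma}
\begin{proof}
By separating Hermitian and skew-Hermitian parts, we may assume $N$ is Hermitian. Let $g\in\C^n$ be Gaussian. Then $g^*Ng$ is a sum of independent exponential variables weighted by the eigenvalues of $N$, so Bernstein's inequality gives, for $q\ge1$,
\[\magn{g^*Ng}_{L^q}\le\abs{\tr N}+C\sqrt q\,\magn N_F+Cq\magn N.\]
The unit vector $u=g/\magn g$ is independent of $\magn g$, and $\E\magn g^{2q}\ge n^q$. Hence $\magn{u^*Nu}_{L^q}\le\magn{g^*Ng}_{L^q}/n$.

The unit sphere of $\C^p$ has a $1/4$-net with at most $9^{2p}$ points, and $\magn{U^*NU}$ is at most twice the maximum of $\abs{(Uf)^*N(Uf)}$ over $f$ in the net. Each $Uf$ has the law of $u$. With $q=8p$, the $L^q$ norm of this maximum is at most $9^{1/4}\magn{u^*Nu}_{L^q}$, which gives the claim.
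\end{proof}

\end{document}
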